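\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bF}{\overline{F}}
\newcommand{\cR}{\mathcal{R}}

\title{Large time behavior of nonconvex and degenerate Hamilton--Jacobi equations in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large time behavior of the viscosity solutions of
$$u_t+F(x,u_x,u_{xx})=0\qquad\text{in}\quad (0,\infty)\times\R/\mathbb Z,$$
where $F$ is coercive in the gradient. No convexity is assumed and the diffusion may degenerate arbitrarily, so that first order Hamilton--Jacobi equations are included. Up to a linear function of time, every solution approaches a steady state or a time-periodic solution. The second case can only occur if the effective Hamiltonian is affine near the origin with slope $\rho\neq0$, and then $1/|\rho|$ is a period. It is excluded if the equation is uniformly parabolic on some interval, and also under Neumann conditions. The proof uses Lyapunov functionals of Zelenyak type for regularized problems.
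\end{abstract}

\section{Introduction and main results}

This paper deals with the behavior, as $t\to\infty$, of the viscosity solutions of
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
u_t+F(x,u_x,u_{xx})=0, & x\in\T=\R/\mathbb Z,\ t>0,\\
u(0,x)=u_0(x), & x\in\T.
\end{array}\right.
\end{equation}
The main example is the Hamilton--Jacobi equation
\begin{equation}\label{hj}
u_t+H(x,u_x)=\sigma(x)^2u_{xx},
\end{equation}
where $H$ is continuous and coercive but not convex, and $\sigma$ is Lipschitz and may vanish anywhere. Nonconvex Hamiltonians arise in differential games and in anisotropic front propagation.

Under the assumptions stated below, for each $P\in\R$ there is exactly one constant $\bF(P)$ for which the cell problem
\begin{equation}\label{cell}
F(x,\phi',\phi'')=\bF(P)\quad\text{in }\R,\qquad \phi(x+1)=\phi(x)+P,
\end{equation}
has a Lipschitz solution. The function $\bF$ is the effective Hamiltonian of \cite{LPV}. With $c=\bF(0)$, the function $u+ct$ is bounded, and the problem is to describe it for large $t$. What is known depends on the diffusion.

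If $\sigma$ never vanishes, the strong maximum principle gives convergence to a steady state without any convexity \cite{BS2}.

If $\sigma\equiv0$, convergence was proved for a class of convex Hamiltonians in \cite{NR}, and for strictly convex ones in \cite{Fa,DS}. The papers \cite{BS1,BIM}, and \cite{BM} for boundary value problems, allow certain nonconvex Hamiltonians, under structure conditions which stand in for strict convexity at the level $c$. Some condition is needed: Barles and Souganidis \cite{BS1} observed that $u_t+|u_x+1|=1$ has periodic travelling waves.

If $\sigma$ vanishes on part of the domain, convergence is known for uniformly convex $H$ \cite{CGMT}, and under conditions of the above type on the degeneracy set \cite{LN}.

For $\sigma\equiv0$ and $H$ independent of $x$, convergence to a travelling wave follows from the theory of scalar conservation laws \cite{Daf,Pa}. For a general nonconvex $H(x,p)$ the problem has, to our knowledge, remained open even in dimension one. It was not known whether the dynamics can be more complicated than periodic, nor whether a little diffusion restores convergence. We answer both questions.

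We assume that $F=F(x,p,X)$ is continuous and satisfies the following.
\begin{enumerate}
\item[(F1)] $F$ is nonincreasing in $X$.
\item[(F2)] $|F(x,p,0)|\to\infty$ as $|p|\to\infty$, uniformly in $x$.
\item[(F3)] For each $R>0$ there is a modulus of continuity $\omega_R$ such that
$$F(y,p,Y)-F(x,p,X)\le\omega_R\big(\alpha|x-y|^2+|x-y|\big)$$
whenever $|p|\le R$, $\alpha>0$ and
$-3\alpha\,\mathrm{Id}\le\left(\begin{smallmatrix}X&0\\0&-Y\end{smallmatrix}\right)\le3\alpha\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.
\end{enumerate}
Condition (F3) is the usual one from \cite{CIL} and serves only to ensure the comparison principle. The assumptions cover \eqref{hj}, as well as $u_t+H(x,u_x)=(|u_x|^{m-2}u_x)_x$ with $m\ge2$. The behavior of the solutions turns out to depend on the resonance condition
\begin{equation}\label{R}
\text{there is }\rho\neq0\text{ such that }\ \bF(P)=c+\rho P\ \text{ for all $P$ near }0. \tag{R}
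\end{equation}

\begin{theor}\label{main}
Assume (F1)--(F3), let $u_0\in C(\T)$ and let $u$ be the solution of \eqref{eq}.
\begin{enumerate}[(i)]
\item If \eqref{R} fails, then $u(t,\cdot)+ct$ converges uniformly to a solution of \eqref{cell} with $P=0$.
\item If \eqref{R} holds, then there is a solution $U$ of $U_t+F(x,U_x,U_{xx})=c$ on $\R\times\T$, periodic in $t$ with period $1/|\rho|$, such that $u(t,\cdot)+ct-U(t,\cdot)\to0$ uniformly.
\end{enumerate}
\end{theor}

Diffusion on an arbitrarily short interval rules out oscillations. We express it as follows.
\begin{enumerate}
\item[(F4)] There is a nonempty open interval $I_0$ with the following property. For each $R$, the function $F$ is Lipschitz in $(p,X)\in[-R,R]^2$ uniformly in $x\in I_0$, and there is $\lambda_R>0$ such that $F+\lambda_RX$ is nonincreasing in $X\in\R$ for $x\in I_0$, $|p|\le R$.
\end{enumerate}
For \eqref{hj}, this holds as soon as $\sigma\not\equiv0$ and $H$ is locally Lipschitz.

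\begin{theor}\label{diff}
Assume (F1)--(F4). Then the conclusion of Theorem \ref{main}(i) holds for all $u_0\in C(\T)$. If $u_0\in C^2(\T)$, then moreover $|u_t+c|\le C/\log t$ a.e.\ in $(2,\infty)\times\T$.
\end{theor}

On an interval, no diffusion is needed. Boundary conditions are understood in the viscosity sense.

\begin{theor}\label{neum}
Let $F\in C([0,1]\times\R^2)$ satisfy (F1)--(F3). Assume that, for each $R$, it is uniformly continuous in $(p,X)\in[-R,R]\times\R$, uniformly in $x$, as is the case for \eqref{hj}. Then there is $c\in\R$ such that, for every $u_0\in C([0,1])$, the solution of
$$u_t+F(x,u_x,u_{xx})=0\ \text{ in }(0,\infty)\times(0,1),\qquad u_x(t,0)=u_x(t,1)=0,\qquad u(0,\cdot)=u_0$$
has the property that $u(t,\cdot)+ct$ converges uniformly to a solution of the Neumann problem for $F=c$. If $u_0\in C^2([0,1])$ and $u_0'(0)=u_0'(1)=0$, then $|u_t+c|\le C/t$ a.e.
\end{theor}

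Our starting point is the method of Attouchi \cite{At}, who extended the results of \cite{ARS} to the degenerate equation $u_t=(|u_x|^{m-2}u_x)_x+|u_x|^q$. Its key idea is to build a Lyapunov functional out of the trajectories of the stationary ODE, as Zelenyak \cite{Ze} did, but for uniformly parabolic approximations and with estimates that survive in the limit. In \cite{At} the ODE can be integrated explicitly, and this gives a dissipation weight which is bounded below independently of the regularization parameter $\eps$.

For a general $F$, Zelenyak's weight may vary by factors of order $e^{C/\eps}$. We therefore do not superpose the trajectories, and attach a functional to each of them separately. Its dissipation is carried by the curves along which $u_x$ meets the trajectory, and these curves take the place of the calibrated curves of the convex theory. They force $\bF$ to be affine on the range of slopes that the solution keeps for all time. In the resonant case, a second functional shows that, in the limit, the local extreme values of the difference between the solution and each corrector are conserved. Differentiating these values with respect to $P$ gives the period.

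\begin{rem}
\begin{enumerate}[(a)]
\item Condition \eqref{R} fails if $\bF$ has a local extremum or a corner at $0$. It also fails if $F(-x,-p,X)=F(x,p,X)$, since $\bF$ is then even.
\item No weaker condition on $\bF$ alone implies convergence. If $F=H(p)$ satisfies \eqref{R}, then $\eta\sin 2\pi(x-\rho t)-ct$ is a solution for small $\eta$. The appendix extends this example to $x$-dependent Hamiltonians. We do not claim that \eqref{R} produces oscillations for every $F$.
\item Theorem \ref{main} is false in dimension two. For small $\eta$, the quasi-periodic function $\eta\sin2\pi(x-t)+\eta\sin2\pi(y-\sqrt2\,t)$ solves $u_t+|u_x+1|+\sqrt2\,|u_y+1|=1+\sqrt2$.
\end{enumerate}
\end{rem}

Several other ideas that we use come from earlier work. Following zeros and extrema backward in time goes back to Sturm; see \cite{Ma,An}. Ordered families of periodic steady states are used for viscous conservation laws in \cite{Dal}, and the stationary ODE is central to one-dimensional nonconvex homogenization \cite{KY}. Proposition \ref{lyap} is in the spirit of the proof of decay of periodic entropy solutions by generalized characteristics \cite{Daf}. The reconstruction of a curve from critical values, on which Section \ref{sper} rests, has a counterpart in persistent homology \cite{FL}. For convex Hamiltonians, see also \cite{BR} on time-periodic equations on the circle and \cite{CZ} on rates of convergence.

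Section 2 introduces the approximate problems and their steady states. In Section 3 we construct the first Lyapunov functional and treat the nonresonant case. The three theorems are proved in Section 4.

\section{Preliminary estimates and steady states}

\subsection{Approximate problem}

Functions on $\T$ are identified with $1$-periodic functions on $\R$. We use the standard comparison principle in the following form. Let $u$ be a continuous subsolution and $w$ a continuous supersolution of the equation in \eqref{eq}, with $u-Px$ and $w-Px$ periodic in $x$. If one of them is Lipschitz in $x$, then $\max_x(u-w)$ is nonincreasing in $t$. This is given by the proof of \cite[Theorem 8.2]{CIL}, where the Lipschitz bound keeps the gradient variable in a bounded set. In particular, the constant in \eqref{cell} is unique.

Let $\pi_\eps$ be the projection of $\R$ onto $[-1/\eps,1/\eps]$. Let $G^\eps$ be a mollification of $F(x,\pi_\eps p,\pi_\eps X)$ by a nonnegative kernel of radius at most $\eps$, the radius being so small that the uniform error is at most $\eps$. Set
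$$F^\eps(x,p,X)=G^\eps(x,p,X)-\eps X.$$
For fixed $\eps$, the function $G^\eps$ and all its derivatives are bounded, and $F^\eps_X\le-\eps$. Moreover $F^\eps\to F$ locally uniformly. By (F2), for each $M$ there is $R(M)$ such that, for small $\eps$,
\begin{equation}\label{coer}
|F^\eps(x,p,0)|\le M\quad\Longrightarrow\quad|p|\le R(M).
\end{equation}

\subsection{Steady states}

The function $\int_0^xz-Et$ solves $u_t+F^\eps(x,u_x,u_{xx})=0$ if and only if
\begin{equation}\label{ode}
F^\eps(x,z,z')=E.
\end{equation}
We call such a $z$ a \emph{trajectory of energy $E$}. Equation \eqref{ode} can be written $z'=g(x,z,E)$, where $g$ is smooth and periodic in $x$, $g_E<0$, and $g+E/\eps$ is bounded for fixed $\eps$. Hence the trajectory $z(x;\lambda,E)$ with $z(0)=\lambda$ is defined on $\R$, and for fixed $x,E$ it is an increasing diffeomorphism of $\R$ as a function of $\lambda$.

\begin{lem}\label{fol}
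There are smooth functions $\bF^\eps(P)$ and $(P,x)\mapsto v^\eps_P(x)$ with the following properties.
\begin{enumerate}[(i)]
\item $v_P^\eps$ is a $1$-periodic trajectory of energy $\bF^\eps(P)$ and mean value $P$. For each $x$, the map $P\mapsto v_P^\eps(x)$ is an increasing diffeomorphism of $\R$.
\item For every value $q$ taken by $v_P^\eps$, and in particular for $q=P$,
\begin{equation}\label{between}
\min_yF^\eps(y,q,0)\le\bF^\eps(P)\le\max_yF^\eps(y,q,0).
\end{equation}
\item Given $R$, there is $C(R)$ such that, for small $\eps$, we have $|\bF^\eps(P)|+\|v_P^\eps\|_\infty\le C(R)$ whenever $v_P^\eps$ takes a value in $[-R,R]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\partial_Ez(1;\lambda,E)<0$, and $z(1;\lambda,E)\to\mp\infty$ as $E\to\pm\infty$. So $z(1;\lambda,E)=\lambda$ has a unique solution $E(\lambda)$, which is smooth in $\lambda$. The function $y=\frac{d}{d\lambda}z(\cdot;\lambda,E(\lambda))$ satisfies
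$$y'=g_zy+g_EE'(\lambda),\qquad y(0)=y(1)=1.$$
Thus $y\exp(-\int_0^xg_z)$ is monotone on $[0,1]$ and positive at both ends, and so $y>0$. Evaluating \eqref{ode} at a zero of $z'$ gives $|E(\lambda)|\le\sup|G^\eps|$. Hence $z(x;\lambda,E(\lambda))-\lambda$ is bounded for fixed $\eps$. The mean value is therefore an increasing diffeomorphism of $\R$ as a function of $\lambda$, and we take it as the parameter.

(ii) By periodicity, $q$ is taken at a point where $(v_P^\eps)'\ge0$ and at a point where $(v_P^\eps)'\le0$. It remains to use the monotonicity of $F^\eps$ in $X$.

(iii) The bound on $\bF^\eps(P)$ follows from \eqref{between}. By \eqref{between} again, for each value $q$ of $v_P^\eps$ there is $y$ with $F^\eps(y,q,0)=\bF^\eps(P)$. Now apply \eqref{coer}.
\end{proof}

Set $\phi_P^\eps(x)=\int_0^xv_P^\eps$. For $P<Q$, the function $\phi_Q^\eps-\phi_P^\eps$ is increasing and gains $Q-P$ over each period. Together with Lemma \ref{fol}(iii), this shows that $\phi^\eps_P(x)$ is locally Lipschitz in $(P,x)$, uniformly in $\eps$. From now on $\eps$ runs through a fixed sequence tending to $0$, along which $\phi_P^\eps(x)\to\phi_P(x)$ locally uniformly in $(P,x)$. Then
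\begin{equation}\label{order}
\phi_Q-\phi_P\ \text{ is nondecreasing if }P<Q,\qquad|\phi_Q(x)-\phi_P(x)|\le(|x|+1)|Q-P|.
\end{equation}
If $P_\eps\to P$, then by stability $\phi_P$ solves \eqref{cell} with any cluster value of $\bF^\eps(P_\eps)$ as right-hand side. Since this constant is unique, $\bF$ is well defined and continuous, and $\bF^\eps\to\bF$ locally uniformly. By \eqref{between}, $\bF(P)=F(y,P,0)$ for some $y$, so that
\begin{equation}\label{proper}
|\bF(P)|\to\infty\quad\text{as }|P|\to\infty.
\end{equation}
Subtracting $c$ from $F$ and $\bF^\eps(0)$ from $F^\eps$, we assume in the sequel that
$$\bF(0)=\bF^\eps(0)=0.$$

\subsection{Space and time derivative estimates}

For $u_0\in C^\infty(\T)$, the problem
\begin{equation}\label{eqa}
u^\eps_t+F^\eps(x,u^\eps_x,u^\eps_{xx})=0,\qquad u^\eps(0,\cdot)=u_0,
\end{equation}
has a global smooth solution. Indeed, the equation $v_t=(\eps v_x-G^\eps(x,v,v_x))_x$ for $v=u^\eps_x$ is quasilinear, uniformly parabolic and in divergence form, and \cite[Chapter V]{LSU} applies.

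\begin{lem}\label{bounds}
There are $K,L,M\ge1$, depending only on $F$ and $\|u_0\|_{C^2}$, such that for small $\eps$
$$|u^\eps|\le K,\qquad|u^\eps_x|\le L,\qquad|u^\eps_t|\le M\qquad\text{in }[0,\infty)\times\T.$$
\end{lem}

\begin{proof}
The first bound follows by comparison with $\phi_0^\eps\pm C$. The function $q=u^\eps_t$ solves
\begin{equation}\label{lin}
q_t=-F^\eps_X\,q_{xx}-F^\eps_p\,q_x,
\end{equation}
and the maximum principle gives the third bound. At an extremum of $u^\eps_x(t,\cdot)$ we then have $|F^\eps(x,u_x^\eps,0)|\le M$, and \eqref{coer} gives the second.
\end{proof}

By stability and comparison, $u^\eps$ converges locally uniformly to the unique solution $u$ of \eqref{eq}, which is Lipschitz. By density and comparison, \eqref{eq} has a unique continuous solution $S_tu_0$ for every $u_0\in C(\T)$, and
\begin{equation}\label{contr}
\|S_tu_0-S_t\tilde u_0\|_\infty\le\|u_0-\tilde u_0\|_\infty.
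\end{equation}

If two solutions approach stationary or $T$-periodic solutions, then by \eqref{contr} the distance between the limits is at most the distance between the data. It therefore suffices to prove Theorems \ref{main} and \ref{diff} for smooth data, and we fix $u_0\in C^\infty(\T)$.

Let $\Omega\neq\emptyset$ be the set of limit points of $u(t)$ in $C(\T)$ as $t\to\infty$. We have $S_t\Omega\subset\Omega$. By \eqref{contr}, if $\Omega$ contains a steady state, then $u(t)$ converges to it.

\section{Lyapunov functional and convergence to steady states}

\subsection{Contact curves}

Let $z$ be a trajectory of energy $E$ and set
$$W(t,x)=u^\eps(t,x)-\int_0^xz+Et.$$
Subtracting \eqref{ode} from \eqref{eqa}, we get
\begin{equation}\label{W}
W_t=AW_{xx}+BW_x
\end{equation}
with smooth coefficients and $A>0$. In particular, $W_t$ and $W_{xx}$ have the same sign wherever $W_x=0$.

We say that $z$ is \emph{regular} if $0$ is a regular value of $W_x=u^\eps_x-z$ on $(0,\infty)\times\R$. For fixed $E$, the relation $z(x;\Lambda,E)=u_x^\eps(t,x)$ defines a smooth function $\Lambda(t,x)$, and $z(\cdot;\lambda,E)$ is regular exactly when $\lambda$ is a regular value of $\Lambda$. By Sard's theorem this holds for almost every $\lambda$. In the same way, $v_P^\eps$ is regular for almost every $P$.

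\begin{lem}\label{curve}
Let $z$ be regular, $0<s<t$ and $\alpha<x_0<\beta$. Assume that $W_x(t,x_0)=0$ and $W_{xx}(t,x_0)\ne0$. Then there are $s'\in[s,t)$ and a smooth curve $\xi:[s',t]\to[\alpha,\beta]$ with $\xi(t)=x_0$, along which $W_x=0$ and $W_{xx}\neq0$, and such that either $s'=s$ or $\xi(s')\in\{\alpha,\beta\}$. If $z$ is periodic, such a curve, with values in $\R$, exists on all of $[s,t]$.
\end{lem}

\begin{proof}
The implicit function theorem defines $\xi$ near $t$. Suppose that $\xi$ has been defined on $(t_1,t]$, where $t_1\ge s$, with values in $(\alpha,\beta)$. Let $x_1$ be a cluster value of $\xi(\tau)$ as $\tau\downarrow t_1$. Then $W_x(t_1,x_1)=0$.

Assume that $W_{xx}(t_1,x_1)=0$. By regularity $W_{xt}\neq0$ at this point, and differentiating \eqref{W} gives $W_{xt}=AW_{xxx}$ there. Near $(t_1,x_1)$ the zero set of $W_x$ is thus a graph $\tau=h(x)$, with $h'(x_1)=0$ and $h''(x_1)=-1/A<0$. So it lies in $\{\tau\le t_1\}$, which contradicts the choice of $x_1$.

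Hence $W_{xx}(t_1,x_1)\ne0$. Near $(t_1,x_1)$ the zero set is then a smooth graph over the time axis, and this graph extends $\xi$ past $t_1$. We can therefore continue until $\xi$ reaches time $s$ or an endpoint of $[\alpha,\beta]$. If $z$ is periodic, so is $W_x$, and the same argument applies on the compact set $\T$.
\end{proof}

The next lemma says that a value of $u_t^\eps$ away from $0$ cannot be sustained in a bounded region: it has to come from far away.

\begin{lem}\label{travel}
Let $E>0$, $\nu\in\{-1,1\}$, $0<s<t$ and $\alpha<x_0<\beta$. Assume that
$$\nu u^\eps_t(t,x_0)>E\qquad\text{and}\qquad E(t-s)>2K+L(\beta-\alpha).$$
Then there are a trajectory $z$ of energy $-\nu E$, a time $s'\in(s,t)$ and a smooth curve $\xi:[s',t]\to[\alpha,\beta]$, with $|\xi(t)-x_0|\le1$ and $\xi(s')\in\{\alpha,\beta\}$, along which
$$u^\eps_x=z\qquad\text{and}\qquad\nu u_t^\eps>E.$$
\end{lem}

\begin{proof}
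Take the trajectory of energy $-\nu E$ with $z(x_0)=u^\eps_x(t,x_0)$. At $(t,x_0)$ we have $W_x=0$ and $\nu W_t>0$, so $\nu W_{xx}>0$. This simple zero of $W_x(t,\cdot)$ persists under small changes of $z(0)$. After moving $x_0$ slightly, we may thus assume that $z$ is regular.

Let $\xi$ be given by Lemma \ref{curve}. Along it $\nu W_t>0$, that is, $\nu u^\eps_t>E$. Moreover
$$u^\eps(t,\xi(t))-u^\eps(s',\xi(s'))=\int_{s'}^tu_t^\eps(\tau,\xi(\tau))\,d\tau+\int_{\xi(s')}^{\xi(t)}z(x)\,dx.$$
On the range of $\xi$, each value of $z$ is a value of $u_x^\eps$, and so $|z|\le L$ there. Therefore $E(t-s')\le2K+L(\beta-\alpha)$. It follows that $s'>s$, and hence $\xi(s')\in\{\alpha,\beta\}$.
\end{proof}

\subsection{Construction of the Lyapunov functional}

Define
$$\cR^\eps(t)=\{P\in\R:\ u^\eps_x(t,\cdot)-v_P^\eps\ \text{ takes both signs}\}.$$
This set is open. By Lemmas \ref{fol}(iii) and \ref{bounds}, $|P|\le\|v_P^\eps\|_\infty\le C$ for $P\in\cR^\eps(t)$. Here and below, $C$ is independent of $t$ and of small $\eps$.

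\begin{prop}\label{lyap}
For $t>1$ and $P,Q\in\cR^\eps(t)$,
\begin{equation}\label{key}
\big|Q\bF^\eps(P)-P\bF^\eps(Q)\big|\le\frac{C}{t-1}.
\end{equation}
\end{prop}

\begin{proof}
By density we may assume that $P\neq Q$ and that $v_P^\eps$, $v_Q^\eps$ are regular. Take $z=v_P^\eps$. As in the proof of Lemma \ref{curve}, $W_{xxx}\neq0$ wherever $W_x=W_{xx}=0$. So the zeros of $W_x(t,\cdot)$ are isolated, and it changes sign only at simple zeros. By periodicity there are zeros $x_+<x_-<x_++1$ with $W_{xx}(t,x_+)<0<W_{xx}(t,x_-)$.

Let $\xi_\pm:[1,t]\to\R$ be the corresponding curves from Lemma \ref{curve}. Since $W_{xx}$ has opposite signs along them, $\xi_+<\xi_-<\xi_++1$ on $[1,t]$. We set
$$\mathcal L(\tau)=\int_{\xi_+(\tau)}^{\xi_-(\tau)}\big(v_P^\eps(x)-u_x^\eps(\tau,x)\big)\,dx=W(\tau,\xi_+(\tau))-W(\tau,\xi_-(\tau)).$$
Then $|\mathcal L|\le C$ and, by \eqref{W},
$$\mathcal L'(\tau)=-|W_t(\tau,\xi_+(\tau))|-|W_t(\tau,\xi_-(\tau))|.$$
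Consequently the total variation of $W(\tau,\xi_+(\tau))$ on $[1,t]$ is at most $C$. On the other hand, $|W(\tau,x)+Px-\bF^\eps(P)\tau|\le C$. The displacement $d_P=\xi_+(t)-\xi_+(1)$ therefore satisfies
$$\big|Pd_P-\bF^\eps(P)(t-1)\big|\le C.$$
The same holds for $Q$. The curves $\xi_+$ belonging to $P$ and to $Q$ never meet in $\T$, because $v_P^\eps-v_Q^\eps$ has no zero. Hence $|d_P-d_Q|\le1$, and \eqref{key} follows.
\end{proof}

For $\psi\in\Omega$, let
$$\cR(\psi)=\{P\in\R:\ \psi-\phi_P\ \text{ is not monotone on }\R\}.$$

\begin{cor}\label{range}
Let $\psi\in\Omega$. Either $\psi-\phi_0$ is constant and $\cR(\psi)$ is empty, or $\cR(\psi)$ is a bounded open neighborhood of $0$ on which $\bF(P)=\rho P$ for some $\rho\in\R$.
\end{cor}

\begin{proof}
If $\psi-\phi_0$ is constant, then $\cR(\psi)$ is empty by \eqref{order}. Otherwise this periodic function is not monotone, so $0\in\cR(\psi)$. Failure of monotonicity is stable under locally uniform perturbations, and hence $\cR(\psi)$ is open.

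Choose $t_n\to\infty$ and $\eps_n\to0$ with $u^{\eps_n}(t_n)\to\psi$. By the same stability, each $P\in\cR(\psi)$ lies in $\cR^{\eps_n}(t_n)$ for large $n$. Thus $\cR(\psi)$ is bounded, and \eqref{key} gives $Q\bF(P)=P\bF(Q)$ for all $P,Q\in\cR(\psi)$.
\end{proof}

\subsection{Convergence to steady states}

\begin{prop}\label{conv}
If \eqref{R} fails, then $u(t)$ converges uniformly to a steady state.
\end{prop}

\begin{proof}
If $\bF$ is not linear in any neighborhood of $0$, then by Corollary \ref{range} each element of $\Omega$ has the form $\phi_0+\text{const}$, and we are done. It remains to consider the case where $\bF=0$ near $0$. We claim that
\begin{equation}\label{claim}
\|u_t^\eps(t,\cdot)\|_\infty\to0\qquad\text{as }(\eps,t)\to(0,\infty).
\end{equation}
This implies that $u(t+h)-u(t)\to0$ for each $h>0$. Then $\Omega$ consists of steady states, and the proposition follows.

Suppose that \eqref{claim} fails. Then there are $E>0$, $\nu\in\{-1,1\}$, $\eps_n\to0$, $t_n\to\infty$ and $x_n$ such that $\nu u_t^{\eps_n}(t_n,x_n)>E$.

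\emph{Step 1: confinement of the gradient.} By \eqref{proper} there are $Q_-<0<Q_+$ with
\begin{equation}\label{Qpm}
|\bF(Q_\pm)|=E/2,\qquad|\bF|\le E/2\ \text{ on }[Q_-,Q_+].
\end{equation}
Fix $P_0\in(0,Q_+)$ with $\bF(P_0)=0$. If $u_x^\eps(\tau,\cdot)>v_{Q_+}^\eps$ somewhere, then both $P_0$ and $Q_+$ belong to $\cR^\eps(\tau)$, since $u_x^\eps$ has mean value zero. For this pair the left-hand side of \eqref{key} tends to $P_0E/2>0$ as $\eps\to0$. So this cannot happen when $\eps$ is small and $\tau$ is large. Arguing in the same way with $Q_-$, we obtain for large $n$
\begin{equation}\label{trap}
v^{\eps_n}_{Q_-}\le u_x^{\eps_n}(\tau,\cdot)\le v^{\eps_n}_{Q_+}\qquad\text{for all }\tau\ge t_n/2.
\end{equation}

\emph{Step 2: a long trajectory in the confinement region.} For large $n$, Lemma \ref{travel} applies with $s=t_n/2$, $t=t_n$ and $[\alpha,\beta]=[x_n-\sqrt{t_n},x_n+\sqrt{t_n}]$. It gives a trajectory $z_n$ of energy $-\nu E$ and a curve whose range $I_n$ has length at least $\sqrt{t_n}-1$. By \eqref{trap} and Lemma \ref{bounds},
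$$v^{\eps_n}_{Q_-}\le z_n\le v^{\eps_n}_{Q_+}\quad\text{and}\quad|z_n|\le L\qquad\text{on }I_n.$$

\emph{Step 3: closing the trajectory.} The function $z_n(\cdot+1)$ is a trajectory of the same energy. By uniqueness for the ODE, $z_n(\cdot+1)-z_n$ has constant sign. The following sum, taken over the integers $k$ with $[k,k+2]\subset I_n$, therefore telescopes:
$$\sum_k\int_k^{k+1}|z_n(x+1)-z_n(x)|\,dx\le2L.$$
The number of terms tends to infinity, so we can choose $k_n$ for which the corresponding term tends to $0$.

Along a subsequence, the functions $x\mapsto\int_{k_n}^{k_n+x}z_n$ converge uniformly on $[0,2]$ to a Lipschitz function $Z$. It is a viscosity solution of $F(x,Z',Z'')=-\nu E$ in $(0,2)$. Moreover $Z(x+1)-Z(x)$ is equal on $[0,1]$ to a constant $P\in[Q_-,Q_+]$. Extending $Z$ to $\R$ by $Z(x+1)=Z(x)+P$, we get a solution of the cell problem. Hence $\bF(P)=-\nu E$, which contradicts \eqref{Qpm}.
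\end{proof}

\section{Proof of the main results}

Proposition \ref{conv} is part (i) of Theorem \ref{main}. In the next two subsections we assume \eqref{R} and set
$$T=1/|\rho|,\qquad J=\{P\in\R:\ \bF(P)=\rho P\}.$$
Choose integers $n_k\to\infty$ such that $m_k=n_{k+1}-n_k\to\infty$ and $u(n_kT)$ converges to some $\psi\in\Omega$. Let $U(t)=S_t\psi$. By \eqref{contr},
$$\|U(m_kT)-\psi\|_\infty\le\|\psi-u(n_kT)\|_\infty+\|u(n_{k+1}T)-\psi\|_\infty\to0.$$
Using \eqref{contr} once more, we get
\begin{equation}\label{rec}
U(t+m_kT)\to U(t)\quad\text{uniformly, for each }t\ge0.
\end{equation}
Since $U(t)\in\Omega$, Corollary \ref{range} shows that $\cR(U(t))$ is a bounded subset of $J$.

\subsection{Conservation of the peak values}

Let $f\in C(\R)$. We say that $f$ has a \emph{peak} on a compact interval $I$ if $\max_If>\max_{\partial I}f$, and we then call $\max_If$ a \emph{peak value}. Valleys and valley values are defined in the same way with minima. Shrinking $I$ slightly, we may always take its endpoints rational. A continuous function with no peak and no valley inside an open interval is monotone on that interval.

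\begin{lem}\label{peak}
Let $P\in J\setminus\{0\}$ and $W_P(t,x)=U(t,x)-\phi_P(x)+\rho Pt$. The set of peak values of $W_P(t,\cdot)$ does not depend on $t\ge0$, and neither does the set of valley values.
\end{lem}

\begin{proof}
For $a<b$, let $N_{a,b}(f)$ be the number of connected components of $\{f\ge a\}$ on which $f$ exceeds $b$ somewhere. Equivalently, it is the largest $n$ for which there are points
\begin{equation}\label{zig}
x_1<y_1<x_2<\dots<y_{n-1}<x_n\qquad\text{with}\quad f(x_i)>b,\quad f(y_i)<a.
\end{equation}
It is invariant under translations in $x$ and lower semicontinuous under uniform convergence.

Let $f$ be Lipschitz with $f(x+1)=f(x)-P$. Then $N_{a,b}(f)$ is finite, and $f$ is unbounded on the only unbounded component of $\{f\ge a\}$. The peak values of $f$ are exactly the numbers $h$ such that, for some $a<h$, the maximum of $f$ on some bounded component of $\{f\ge a\}$ equals $h$. In other words, they are the jump points of the functions $b\mapsto N_{a,b}(f)$, $b>a$. It thus suffices to prove that $N(t)=N_{a,b}(W_P(t,\cdot))$ is constant.

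We first show that $N$ is nonincreasing. Let $0\le s<t$. For suitable $\eps_k\to0$, the functions
$$W^k(\tau,x)=u^{\eps_k}(n_kT+\tau,x)-\phi_P^{\eps_k}(x)+\bF^{\eps_k}(P)\tau$$
converge to $W_P$ uniformly on the strip $\Sigma=[s,t]\times\R$. Each of them solves an equation of the form \eqref{W}. Take points as in \eqref{zig} for $W_P(t,\cdot)$, with $n=N(t)$. We can choose $\delta>0$, and then $k$, so that $|W^k-W_P|<\delta$ on $\Sigma$ and
$$W^k(t,x_i)>b+\delta,\qquad W^k(t,y_i)<a-\delta.$$
Every component of $\{W^k>b+\delta\}$ or of $\{W^k<a-\delta\}$ in $\Sigma$ meets the line $\tau=s$. For a bounded component, this is the maximum principle. An unbounded one contains a whole segment $[s,t]\times\{x\}$, because $W^k+Px$ is bounded and $P\neq0$.

So each of our points is joined to the line $\tau=s$ by a path inside its component. Paths starting from consecutive points are disjoint, and hence their endpoints on $\tau=s$ come in the same order. These endpoints satisfy \eqref{zig} for $W_P(s,\cdot)$. Therefore $N(s)\ge N(t)$.

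Next, since $\rho T=\pm1$, for each integer $m\ge0$ we have
\begin{equation}\label{shift}
W_P(s+mT,\,x+m\rho T)=U(s+mT,x)-\phi_P(x)+\rho Ps.
\end{equation}
For $m=m_k$, the right-hand side converges uniformly to $W_P(s,x)$ by \eqref{rec}. Thus
$$N(s)\le\liminf_{k\to\infty}N(s+m_kT)\le N(t),$$
and $N$ is constant. For the valley values, apply the same argument to $-W_P$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}\label{sper}

We show that $U$ is $T$-periodic. The point is that the derivative of a peak value with respect to $P$ determines the position of the peak.

For $t\ge0$, to be chosen below, set $f_1=U(t)$, $f_2=U(t+T)$ and
$$V_P^0=\psi-\phi_P,\qquad V_P^j=f_j-\phi_P+\rho Pt\quad(j=1,2).$$
By Lemma \ref{peak} and \eqref{shift}, for $P\in J\setminus\{0\}$ these three functions have the same peak values and the same valley values. For each compact interval $I$ with rational endpoints, let
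$$h_I^j(P)=\max_IV_P^j,\qquad l_I^j(P)=\min_IV_P^j\qquad(j=0,1,2).$$
By \eqref{order}, these form a countable family of Lipschitz functions of $P$. Also by \eqref{order}, for each rational $r$ the derivative $\theta_r(P)=\partial_P\phi_P(r)$ exists for almost every $P$.

\emph{Step 1: choice of $t$ and $P$.} The countably many measurable functions
\begin{equation}\label{fam}
(h_I^0)'+\theta_r,\qquad(l_I^0)'+\theta_r
\end{equation}
do not depend on $t$. Each has at most countably many level sets of positive measure. Since $\rho\neq0$, for all $t$ outside a countable set their level sets at height $\rho t$ are all null. Fix such a $t$. Call $P\neq0$ \emph{good} if:
\begin{enumerate}[(a)]
\item all the $\theta_r(P)$ exist, and all the $h_I^j$, $l_I^j$ are differentiable at $P$;
\item any two of the functions $h_I^j$, $l_I^j$ which agree at $P$ have the same derivative at $P$;
\item none of the functions \eqref{fam} equals $\rho t$ at $P$.
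\end{enumerate}
Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. Hence almost every $P$ is good.

\emph{Step 2: position of the extrema.} Let $P$ be good and $j\in\{1,2\}$. Suppose that $h_I^j(P)$ is attained at $x$, and set $\kappa=(h_I^j)'(P)$. We claim that
\begin{equation}\label{pos}
\theta_r(P)\le\rho t-\kappa\le\theta_{r'}(P)\qquad\text{for all rationals }r<x<r'.
\end{equation}
Indeed, $h^j_I(Q)\ge V^j_Q(x)$ for all $Q$, with equality at $Q=P$. For $\delta>0$, this and \eqref{order} give
\begin{align*}
h_I^j(P+\delta)-h_I^j(P)&\ge\rho t\delta-(\phi_{P+\delta}-\phi_P)(x)\ge\rho t\delta-(\phi_{P+\delta}-\phi_P)(r'),\\
h_I^j(P)-h_I^j(P-\delta)&\le\rho t\delta-(\phi_P-\phi_{P-\delta})(x)\le\rho t\delta-(\phi_P-\phi_{P-\delta})(r).
\end{align*}
Dividing by $\delta$ and letting $\delta\to0$, we get \eqref{pos}. Exchanging the roles of $P+\delta$ and $P-\delta$, we see that \eqref{pos} also holds when $l_I^j(P)$ is attained at $x$ and $\kappa=(l_I^j)'(P)$.

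\emph{Step 3: $f_1=f_2$ at peaks and valleys.} Let $P$ be good, and suppose that $V_P^1$ has a peak on $I$, attained at $x$. Then $P\in\cR(f_1)\subset J$. Since the peak values coincide, there are intervals $I'$, $I''$ with
$$h_I^1(P)=h_{I'}^2(P)=h_{I''}^0(P).$$
By (b), these three functions have the same derivative $\kappa$ at $P$.

Let $h_{I'}^2(P)$ be attained at $x'$, and suppose that $x'\neq x$. Pick a rational $r$ strictly between $x$ and $x'$. Applying \eqref{pos} at both points gives $\theta_r(P)=\rho t-\kappa$, which contradicts (c). Hence $x'=x$, so that $V_P^1(x)=V_P^2(x)$, that is, $f_1(x)=f_2(x)$. The same argument applies to the peaks of $V_P^2$ and to the valleys of both functions.

\emph{Step 4: conclusion.} Let $D$ be a bounded open interval on which $f_1-f_2$ has no zero. By Step 3, $f_1-\phi_P$ is monotone on $D$ for every good $P$. Thus the two closed sets
$$\{P:\ f_1-\phi_P\text{ is nondecreasing on }D\},\qquad\{P:\ f_1-\phi_P\text{ is nonincreasing on }D\}$$
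cover $\R$. Since $\cR(f_1)$ is bounded, the first contains all large negative $P$ and the second all large positive $P$. As $\R$ is connected, they intersect. Hence $f_1-\phi_{P_1}$ is constant on $D$ for some $P_1$. Likewise $f_2-\phi_{P_2}$ is constant on $D$ for some $P_2$. By \eqref{order}, $f_1-f_2$ is monotone on $D$.

If the periodic function $f_1-f_2$ has a zero, then each component of $\{f_1\ne f_2\}$ is a bounded interval on which $f_1-f_2$ is monotone, and at whose ends it vanishes. So $f_1\equiv f_2$. If it has no zero, it is monotone on $\R$, and therefore equal to a constant $d\ne0$. Then $U(t+nT)=U(t)-nd$ for all $n$, which contradicts $|U|\le K$.

We have proved that $U(t+T)=U(t)$ for all $t\ge0$ outside a countable set, and by continuity for all $t\ge0$. We extend $U$ periodically to $t\in\R$. For $t\ge n_kT$, \eqref{contr} gives
$$\|u(t)-U(t)\|_\infty\le\|u(n_kT)-\psi\|_\infty,$$
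and the right-hand side tends to $0$ as $k\to\infty$. This proves part (ii).\hfill$\square$

\subsection{Proof of Theorem \ref{diff}}

Fix a closed interval $I_1\subset I_0$ with an interior point $x_*$. Since $|F^\eps(x,u^\eps_x,u^\eps_{xx})|\le M$, (F4) shows that $u^\eps_{xx}$ is bounded for $x\in I_1$, uniformly in $t$ and small $\eps$. By (F4) again, \eqref{lin} is uniformly parabolic with bounded coefficients on $(0,\infty)\times I_1$, with constants independent of $\eps$. Iterating the Harnack inequality of \cite{KS}, we find $C_1>0$, independent of $\eps$ and $t_0$, such that every solution $q\ge0$ of \eqref{lin} on $(t_0,\infty)\times I_1$ satisfies
\begin{equation}\label{harn}
q(t_2,x_*)\ge e^{-C_1(t_2-t_1)}q(t_1,x_*)\qquad\text{for }t_1\ge t_0+1,\quad t_2\ge t_1+1.
\end{equation}

Let $\nu\in\{-1,1\}$ and $\mu(t)=\max_x\nu u_t^\eps(t,x)$. By \eqref{lin}, $\mu$ is nonincreasing. Given $E\in(0,1]$, set
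$$\ell=(4K+2L+3)/E,\qquad\gamma=\tfrac12e^{-2C_1\ell}.$$
We claim that
\begin{equation}\label{iter}
\mu(t_0)\ge E\quad\Longrightarrow\quad\mu(t_0+2\ell)\le(1-\gamma)\mu(t_0).
\end{equation}
The function $q=\mu(t_0)-\nu u_t^\eps$ is a nonnegative solution of \eqref{lin} for $t\ge t_0$. Since $|u^\eps|\le K$ and $\ell-2\ge4K/E$, there is $t_1\in[t_0+1,t_0+\ell-1]$ with $\nu u_t^\eps(t_1,x_*)\le E/2$. Thus $q(t_1,x_*)\ge\mu(t_0)/2$, and \eqref{harn} yields
$$\nu u_t^\eps\le E':=(1-\gamma)\mu(t_0)\qquad\text{on }[t_0+\ell,t_0+2\ell]\times\{x_*,x_*+1\}.$$
Moreover $E'\ell\ge E\ell/2>2K+L$. If we had $\nu u_t^\eps>E'$ somewhere at time $t_0+2\ell$, Lemma \ref{travel} with $[\alpha,\beta]=[x_*,x_*+1]$ would give a point of the above set where $\nu u_t^\eps>E'$. This proves \eqref{iter}.

As $\mu(0)\le M$, we have $\mu\le E$ after at most $1+\gamma^{-1}\log(M/E)$ steps of length $2\ell$, and so for all $t\ge e^{C/E}$. Therefore $|u_t^\eps|\le C/\log t$ for $t\ge2$, with $C$ depending only on $F$ and $\|u_0\|_{C^2}$. This bound passes to the limit $\eps\to0$ and extends to $C^2$ data by density. It shows that $\Omega$ consists of steady states, so $u(t)$ converges.\hfill$\square$

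\subsection{Proof of Theorem \ref{neum}}

The comparison principle of Section 2 also holds for the Neumann problem; see \cite[Section 7]{CIL}. Indeed, subtracting $\delta(x-\frac12)^2$ from the subsolution and adding it to the supersolution makes the boundary inequalities strict, and the resulting error in the equation tends to $0$ with $\delta$ by the uniform continuity assumption.

It suffices to treat smooth data which are constant near $0$ and $1$. These are dense in $C([0,1])$, and they approximate each $C^2$ datum with $u_0'(0)=u_0'(1)=0$ uniformly, with bounded $C^2$ norms.

In the definition of $G^\eps$, we also replace $x$ by its projection onto $[2\eps,1-2\eps]$. Then $F^\eps$ is independent of $x$ near the endpoints, and the homogeneous Dirichlet problem for $v=u^\eps_x$ satisfies all compatibility conditions. Hence the Neumann problem for \eqref{eqa} has a global smooth solution.

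As in Lemma \ref{fol}, there is $c_\eps$ with $z(1;0,c_\eps)=0$. This trajectory vanishes at both endpoints, so it takes each of its values at a point where $z'\ge0$ and at a point where $z'\le0$. The proof of Lemma \ref{fol}(ii)--(iii) then shows that $c_\eps$ and $z(\cdot;0,c_\eps)$ are bounded on $[0,1]$, uniformly in $\eps$. Along a sequence, $c_\eps\to c$. We subtract $c_\eps$ from $F^\eps$ and $c$ from $F$.

Lemma \ref{bounds} holds with the same proof, because $u_t^\eps$ satisfies the Neumann condition and every nonzero extremum of $u_x^\eps$ is interior. Therefore $u^\eps\to u$, and \eqref{contr} holds.

Suppose that $\nu u_t^\eps(t,x_0)>E>0$ for some $t>0$, $x_0\in(0,1)$ and $\nu\in\{-1,1\}$. In the proof of Lemma \ref{travel}, we may choose the regular trajectory so that $z(0)\ne0$ and $z(1)\neq0$, since this excludes at most two values of $\lambda$. Then $W_x$ does not vanish at $x=0$ or $x=1$. For any $s\in(0,t)$, the contact curve thus stays in $(0,1)$ and reaches time $s$. It follows that $E(t-s)\le2K+L$. Letting $s\to0$, we conclude that
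$$|u_t^\eps|\le\frac{2K+L}{t}\qquad\text{in }(0,\infty)\times[0,1].$$
The same bound holds for $u$. So every limit point of $u(t)$ is a steady state, and \eqref{contr} gives the convergence.\hfill$\square$

\section*{Appendix}

\subsection*{Time-periodic solutions in the resonant case}

Let $F=H(x,p)$ be of class $C^2$, with $c=0$. Assume that \eqref{cell} with $P=0$ has a $C^1$ solution $\phi$ such that $H_p(x,\phi'(x))\neq0$ for all $x$. We show that \eqref{R} implies the existence of a nonstationary time-periodic solution. For such Hamiltonians, all solutions therefore converge if and only if \eqref{R} fails.

For $E$ near $0$, the implicit function theorem gives a $C^2$ function $p(x,E)$, periodic in $x$, with $H(x,p(x,E))=E$ and $p(\cdot,0)=\phi'$. Let $\mathcal S(x,E)=\int_0^xp(y,E)\,dy$. Then $\bF(\mathcal S(1,E))=E$, so \eqref{R} gives $\mathcal S(1,E)=E/\rho$.

Set $f(\tau)=\eta\sin(2\pi\rho\tau)$ and $E=-f'(\tau)$. For small $\eta$ and $0\le x\le1$, the relations
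$$t=\tau+\mathcal S_E(x,E),\qquad u(t,x)=f(\tau)+\mathcal S(x,E)-E\,\mathcal S_E(x,E)$$
define a $C^1$ function $u$, with period $1/|\rho|$ in $t$. It satisfies $du=-E\,dt+p(x,E)\,dx$, and hence $u_t+H(x,u_x)=0$. Finally, $u(t,0)=f(t)$ and $u(t,1)=f(t-1/\rho)=f(t)$. Since $u_x=p(x,-u_t)$, the function $u$ extends to a $C^1$ solution on $\R\times\T$.

\begin{thebibliography}{99}\small

\bibitem{An} S. Angenent, The zero set of a solution of a parabolic equation, \emph{J. Reine Angew. Math.} 390 (1988).

\bibitem{ARS} J. M. Arrieta, A. Rodr\'iguez-Bernal and Ph. Souplet, Boundedness of global solutions for nonlinear parabolic equations involving gradient blow-up phenomena, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 3 (2004).

\bibitem{At} A. Attouchi, Boundedness of global solutions of a $p$-Laplacian evolution equation with a nonlinear gradient term, \emph{Asymptot. Anal.} 91 (2015).

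\bibitem{BIM} G. Barles, H. Ishii and H. Mitake, A new PDE approach to the large time asymptotics of solutions of Hamilton--Jacobi equations, \emph{Bull. Math. Sci.} 3 (2013).

\bibitem{BM} G. Barles and H. Mitake, A PDE approach to large-time asymptotics for boundary-value problems for nonconvex Hamilton--Jacobi equations, \emph{Comm. Partial Differential Equations} 37 (2012).

\bibitem{BS1} G. Barles and P. E. Souganidis, On the large time behavior of solutions of Hamilton--Jacobi equations, \emph{SIAM J. Math. Anal.} 31 (2000).

\bibitem{BS2} G. Barles and P. E. Souganidis, Space-time periodic solutions and long-time behavior of solutions to quasi-linear parabolic equations, \emph{SIAM J. Math. Anal.} 32 (2001).

\bibitem{BR} P. Bernard and J.-M. Roquejoffre, Convergence to time-periodic solutions in time-periodic Hamilton--Jacobi equations on the circle, \emph{Comm. Partial Differential Equations} 29 (2004).

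\bibitem{CGMT} F. Cagnetti, D. Gomes, H. Mitake and H. V. Tran, A new method for large time behavior of degenerate viscous Hamilton--Jacobi equations with convex Hamiltonians, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015).

\bibitem{CZ} Q. Chen and Z.-X. Zhu, Hyperbolic periodic orbits and optimal $1/t$ convergence of the Lax--Oleinik semigroup, arXiv:2611.03505.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{Daf} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.

\bibitem{Dal} A.-L. Dalibard, Long time behavior of parabolic scalar conservation laws with space periodic flux, \emph{Indiana Univ. Math. J.} 59 (2010).

\bibitem{DS} A. Davini and A. Siconolfi, A generalized dynamical approach to the large time behavior of solutions of Hamilton--Jacobi equations, \emph{SIAM J. Math. Anal.} 38 (2006).

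\bibitem{Fa} A. Fathi, Sur la convergence du semi-groupe de Lax--Oleinik, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 327 (1998).

\bibitem{FL} P. Frosini and C. Landi, Uniqueness of models in persistent homology: the case of curves, \emph{Inverse Problems} 27 (2011).

\bibitem{KY} E. Kosygina and A. Yilmaz, Homogenization of nonconvex viscous Hamilton--Jacobi equations in stationary ergodic media in one dimension, \emph{Nonlinearity} 38 (2025), 075017.

\bibitem{KS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, \emph{Math. USSR-Izv.} 16 (1981).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LN} O. Ley and V. D. Nguyen, Large time behavior for some nonlinear degenerate parabolic equations, \emph{J. Math. Pures Appl.} 102 (2014).

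\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, Homogenization of Hamilton--Jacobi equations, unpublished manuscript, 1987.

\bibitem{Ma} H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 29 (1982).

\bibitem{NR} G. Namah and J.-M. Roquejoffre, Remarks on the long time behaviour of the solutions of Hamilton--Jacobi equations, \emph{Comm. Partial Differential Equations} 24 (1999).

\bibitem{Pa} E. Yu. Panov, Long time asymptotics of periodic generalized entropy solutions of scalar conservation laws, \emph{Math. Notes} 100 (2016).

\bibitem{Ze} T. I. Zelenyak, Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable, \emph{Differential Equations} 4 (1968).

\end{thebibliography}
\end{document}
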